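# The Painlevé III equation of type (α, β, 4, −4), the winding numbers of its linear system, and the order of the zeros and poles of its real solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guest and Hertling determined the sequence of zeros and poles on $\mathbb R_{>0}$ of every real solution of $P_{III}(0,0,4,-4)$. We solve this problem for $P_{III}(\alpha,\beta,4,-4)$ with arbitrary real $\alpha,\beta$, with no genericity assumption.

The sequence is generated by an elementary recursion for two winding numbers of the associated linear system. We classify all real solutions near $0$ and determine the winding numbers in each case. Mixed zones, which are absent for $\alpha=\beta=0$, occur if and only if $|\alpha-\beta|>4$.

Finally, we prove two parts of a conjecture of Guest and Hertling on the motion of the zeros and poles, and disprove the remaining part.

## 1. Introduction

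The subject of this paper is the order in which the zeros and poles of a real Painlevé III transcendent follow one another. This chapter states the results and compares them with the literature. Chapter 2 treats solutions near $0$. Chapters 3 and 4 introduce the winding numbers and prove Theorem 1.1. Chapter 5 computes them, and Chapter 6 returns to the case $\alpha=\beta=0$.

### 1.1. The equation and its singular points

Let $\alpha,\beta\in\mathbb R$. The equation $P_{III}(\alpha,\beta,4,-4)$ is

$$f_{xx}=\frac{f_x^2}{f}-\frac{f_x}{x}+\frac{\alpha f^2+\beta}{x}+4f^3-\frac4f .\tag{1.1}$$

Rescaling reduces every real equation $P_{III}(\alpha,\beta,\gamma,\delta)$ with $\gamma>0>\delta$ to (1.1). For $\gamma<0$ real solutions have no real poles, and for $\delta>0$ they have no real zeros. So (1.1) covers all real $P_{III}(D_6)$ equations for which there is an order to determine.

By the Painlevé property [GLS], a local real solution extends meromorphically to $\mathbb R_{>0}$. Its zeros and poles are simple, and we call them *singular points*. As in [GH], $[0\pm]$ denotes a zero with $f_x=\pm2$, and $[\infty\pm]$ a pole with $(1/f)_x=\pm2$. In both cases $\pm$ is the sign of $f$ immediately to the right.

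The singular points cut $\mathbb R_{>0}$ into the *intervals* of $f$. An interval which begins at a singular point is

- *returning* if it joins two zeros or two poles,
- *crossing* if it joins a zero and a pole,
- *final* if it is unbounded.

For $\alpha=\beta=0$, [GH, Theorems 1.6 and 18.4] show that exactly 14 sequences of singular points occur. None has a *mixed zone*, by which we mean a crossing interval followed by a returning one.

Put
$$a=\alpha/2,\qquad b=-\beta/2,\qquad \nu=(a+b)/4=(\alpha-\beta)/8 .$$
If $f$ is a solution for $(a,b)$, then $-f$ is one for $(-a,-b)$ and $1/f$ is one for $(b,a)$. For real numbers, $y\approx y'$ means that $y$ and $y'$ are the same integer or lie between the same two consecutive integers.

### 1.2. Real solutions on $\mathbb R_{>0}$

**Theorem 1.1.** *Let $f$ be a real solution of (1.1).*

*(a) Each interval carries two real winding numbers $M$ and $L>0$, well defined up to $\approx$. The interval is unbounded if $M=0$, ends at a zero if $M>0$, and ends at a pole if $M<0$. If $M\ne0$, the next interval carries*
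$$(M',L')=\big(\operatorname{sgn}(M)(L-1),\ |M|\big).\tag{1.2}$$

*(b) Number the singular points consecutively. Let $I_j$ be the interval beginning at the $j$-th one, and $\epsilon_j$ the sign of $f$ on $I_j$. There is $\xi\in\mathbb R$ such that each $I_j$ is returning, final or crossing according as*
$$\xi-j-\epsilon_j\nu\quad\text{is positive, zero or negative.}\tag{1.3}$$

It remains to find the starting values for (1.2). Write $R=1/\Gamma$, and define
$$\ell(A,\sigma,r)=\tfrac1\pi\arg\Big(R\big(\tfrac{A+1+\sigma}4\big)+ir\,R\big(\tfrac{A+3-\sigma}4\big)\Big),\qquad |\sigma|<1,\ r>0,$$
$$m(A,h)=\tfrac1\pi\arg\Big(R\big(\tfrac{A+2}4\big)+i\,(R'-hR)\big(\tfrac{A+2}4\big)\Big).$$
Both arguments are taken continuous in $A\in\mathbb R$ and in $(-\frac\pi2,\frac\pi2)$ for $A\ge0$. For $\omega\ge0$, $x_0>0$ and $\epsilon=\pm1$ put
$$g_*=b\,\frac{1-\cos\omega v}{\omega^2}-\epsilon\,\frac{\sin\omega v}{\omega},\qquad v=\log\frac{x}{x_0},\qquad b'=b+2\epsilon ,\tag{1.4}$$
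with the limiting value at $\omega=0$. Below, $s$ is the trace of the monodromy of the linear system (3.1), $\gamma_E$ is Euler's constant, and $\arg\Gamma$ is the imaginary part of the principal branch of $\log\Gamma$.

**Theorem 1.2.** *As $x\to0$, every real solution $f$ has one of the types (A)–(D), or $1/f$ has one of the types (B)–(D). In the latter case exchange $a$ and $b$ and change the signs of $M$ and $s$. In (A), (C), (D) there is a first interval, and $\epsilon,M,L$ are its sign and winding numbers.*

**(A)** $f\sim\rho\,\Gamma(\frac{1-\sigma}2)^2\,\Gamma(\frac{1+\sigma}2)^{-2}x^\sigma$ *with $|\sigma|<1$, $\rho\in\mathbb R^*$. Then $s=2\sin\frac{\pi\sigma}2$, $\epsilon=\operatorname{sgn}\rho$, and*
$$M\approx\ell(\epsilon a,\sigma,1)-\ell(\epsilon b,-\sigma,|\rho|),\qquad L\approx\ell(-\epsilon a,\sigma,1)+\ell(-\epsilon b,-\sigma,|\rho|).$$

**(B)** $f=2x(g_*+O(x))$ *with $\omega>0$. Then $s=2\cosh\frac{\pi\omega}2$. For large $n$ there is a zero near $x_0e^{-2\pi n/\omega}$. The interval ending there has sign $\epsilon$, $M\approx N^*_\epsilon+n$ and $L\approx N^*_{-\epsilon}+n$, where*
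$$\pi N^*_\pm=2\arg\Gamma\big(1+\tfrac{i\omega}2\big)-\tfrac\omega2\log x_0-\arg\Gamma\big(\tfrac{2\pm a+i\omega}4\big)-\arg\Gamma\big(\tfrac{2\pm b'+i\omega}4\big).$$

**(C)** $f=2x(g_*+O(x))$ *with $\omega=0$, $\epsilon b\ge0$. Then $s=2$ and, with $h=2\log x_0+4\gamma_E$,*
$$M\approx m(\epsilon a,0)+m(\epsilon b',h),\qquad L\approx m(-\epsilon a,0)+m(-\epsilon b',h).$$

**(D)** $b\ne0$ *and $f\sim-2x/b$. Then $s=2\cos\frac{\pi b}2$ and $\epsilon=-\operatorname{sgn}b$. With $d_\pm=\max\big(\frac12,\frac{2\mp a-|b|}4\big)$,*
$$L\approx d_{-\epsilon},\qquad M\approx d_\epsilon-\theta\quad\text{for some }\theta\in(0,1).$$

*Conversely, each choice of the data in (A), (B), (C) is realized by exactly one solution. In (D) every $\theta\in(0,1)$ is realized.*

Up to nonzero factors, $\sin\pi M$ and $\sin\pi L$ are the connection coefficients of (3.1) along the two real half-lines. By (1.2), the sign
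$$u=\operatorname{sgn}(f\,\sin\pi M\,\sin\pi L)$$
is the same on all intervals.

**Corollary 1.3.** *Fix $\alpha,\beta\in\mathbb R$.*

*(a) Singular points accumulate at $0$ if and only if $|s|>2$. Those near $0$ are then zeros if $s>2$ and poles if $s<-2$.*

*(b) There is a last interval if and only if $u=0$. Otherwise the sequence ends by repeating $[0-][\infty+]$ if $u>0$, and $[0+][\infty-]$ if $u<0$.*

*(c) Only finitely many sequences occur. For each $s$ with $|s|>2$ there are exactly four, or exactly two if $\alpha-\beta\in4+8\mathbb Z$. They are distinguished by their behaviour at $\infty$.*

*(d) Some real solution has a mixed zone if and only if $|\alpha-\beta|>4$. In every solution, all intervals with $j<\xi-|\nu|$ are returning and all with $j>\xi+|\nu|$ are crossing. For $|j-\xi|<|\nu|$ the two kinds alternate.*

For example, let $(\alpha,\beta)=(8,-8)$, $s>2$, $\xi=\frac32$ and $\epsilon_0=1$. The sequence is
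$$\cdots[0-][0+][0-][0+]\ \ [\infty-][\infty+][0-]\ \ [0+][\infty-][0+][\infty-]\cdots .$$
For $\alpha=\beta=0$, type (D) is absent, and (A), (C) give $|M|<1$ and $L<1$. This yields $2\cdot3$ sequences. Together with the $4+4$ sequences in (c), these are the 14 of [GH].

The last result concerns [GH, Conjecture 18.6]. There $\alpha=\beta=0$, the solutions are parametrized by monodromy data $(s,B)$, the matrix $B$ has eigenvalues $b_-^{\pm1}$, and $x_k(s,B)$ is the $k$-th singular point in the numbering of [GH, Theorem 18.3].

**Theorem 1.4.** *Let $\alpha=\beta=0$.*

*(a) For fixed $b_-\in S^1$ and $k$, $x_k\to\infty$ as $s\to\pm\infty$.*

*(b) For fixed $k\ge1$, $x_k\to0$ if $|s|\le2$ and $\|B\|\to\infty$.*

*(c) The function $s\mapsto x_{-2}(s,\mathbf 1_2)$ on $(2,\infty)$ is neither convex nor concave.*

*Thus parts (b) and (c) of the conjecture hold, and its convexity assertion (a) is false.*

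### 1.3. Related work

The closest result is that of [GH], which combines asymptotics at both ends with the geometry of the moduli space. For the same equation, asymptotics of singular real solutions are given in [IN], [IMY] and [MY]. For $\alpha=-\beta$, the solutions tending to $1$ were constructed in [MTW] and explored numerically in [FFW].

For general parameters and generic monodromy, asymptotic and connection formulae are due to Jimbo [Ji] and Kitaev [Ki]; see also [BLMP]. Such formulae do not give the order of the singular points between the two ends. The Gamma factors in Theorem 1.2 are of the kind familiar from these works. What is needed here is their continuous argument, including its integer part, and all degenerate cases.

The idea of following the ratio of two solutions of the linear equation, which folds back at the apparent singularity, comes from the work of Eremenko and Gabrielov on Painlevé VI [EG]. Singularity sequences for Painlevé IV were studied by Schiff and Twiton [ST]. The system (3.1), (3.2) is a form of the classical isomonodromic system for Painlevé III, cf. [JM].

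### 1.4. Open problems

We do not treat the degenerate equation $P_{III}(D_7)$. In case (D) we find all sequences, but do not express $\theta$ through a coefficient of the expansion of $f$. Convexity of $x_k$ along curves with fixed $s$ is also not decided here.

## 2. Real solutions near $0$

Put $t=2x$ and $\tau=\log t$, and let a dot denote $d/d\tau$. With
$$X=tf,\qquad Y=t/f,\qquad p=\dot f/f,\qquad g=f/t,$$
equation (1.1) becomes
$$\dot X=X(1+p),\qquad \dot Y=Y(1-p),\qquad \dot p=X^2+aX-Y^2-bY.\tag{2.1}$$
For a further variable $\lambda$ we always write $\zeta=t\lambda$, $z=t/\lambda$ and
$$U(\lambda)=U_{a,b}(\lambda)=\zeta^2+2a\zeta+z^2+2bz.$$
Define
$$K=(p-1)^2-U(f),\qquad K^*=(p+1)^2-U(f),\qquad k=K+X^2+2aX.$$
Then
$$\dot K=-4X(X+a),\qquad \dot K^*=-4Y(Y+b),\tag{2.2}$$
$$\ddot g=(k+X^2+aX)g+b,\qquad \dot g^2=kg^2+2bg+1.\tag{2.3}$$
The identity $g\ddot g-\dot g^2=(X^2+aX)g^2-bg-1$ gives $\dot g=\pm1$ and $\ddot g=b$ at a zero. Hence $k$ and $K$ are analytic at zeros. By symmetry, $K^*$ is analytic at poles.

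Conversely, suppose that $(g,K)$ solves the first equations in (2.2) and (2.3), with $X=t^2g$. Then $\dot g^2-kg^2-2bg-1$ is constant. If it vanishes, $f=tg$ solves (2.1).

**Lemma 2.1.** *Every real solution has one of the asymptotic forms in Theorem 1.2. In (A), $p=\sigma+O(t^\varepsilon)$ for some $\varepsilon>0$. In (D), $\dot g\to0$. In the cases (A), (B), (C), (D), $K$ has the limit $K_\circ=(1-\sigma)^2,\ -\omega^2,\ 0,\ b^2$, respectively.*

**Proof:** The solutions $f\equiv\pm1$ have type (A). For any other solution, the set $Z=\{t\le1: |f|=1\}$ is discrete in $\mathbb R_{>0}$.

*1st case: $Z$ is infinite.* Let $\widehat K=K$ where $|f|<1$ and $\widehat K=K^*$ where $|f|>1$. By (2.2), the derivative of $\widehat K$ is $O(t)$ off $Z$. At a point of $Z$ it jumps by $4|p|$, and both one-sided limits are at least $-U(f)=O(t)$. Therefore $\sum_Z|p|<\infty$.

So there are arbitrarily small $t_1\in Z$ with $|p(t_1)|\le\frac14$. Going backwards from $t_1$, as long as $|p|\le\frac12$ we have $|X|,|Y|\le\sqrt{tt_1}$. Thus $p$ changes by $O(t_1)$ only, and $|p|\le\frac12$ persists on $(0,t_1]$. Then $\dot p=O(t^{1/2})$, which gives (A).

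*2nd case: $Z$ is finite.* Replacing $f$ by $1/f$, assume that $|f|<1$ near $0$. Then $|X|\le t$, so $K=K_\circ+O(t)$ for some $K_\circ$, and
$$\ddot g=(K_\circ+O(t))\,g+b .$$
This is a linear equation with a perturbation which decays exponentially as $\tau\to-\infty$.

If $K_\circ=-\omega^2\le0$, then $g$ and $\dot g$ agree up to $O(t^{1/2})$ with a solution of $\ddot g_*=K_\circ g_*+b$ and its derivative. Then $X=O(t^{3/2})$, and the error improves to $O(t)$. By (2.3), $\dot g_*^2=K_\circ g_*^2+2bg_*+1$. Such a function has a simple zero, so it has the form (1.4). For $\omega=0$ we take $x_0$ to be its smallest zero, and then $\epsilon b\ge0$.

If $K_\circ=\mu^2$ with $\mu>0$, there are two possibilities. The first is $g=ct^{-\mu}(1+O(t^\varepsilon))$ with $c\ne0$. Then $|f|<1$ forces $\mu\le1$, and we have (A). The second is $g\to-b/\mu^2$ and $\dot g\to0$. Then (2.3) gives $\mu^2=b^2$, and we have (D). □

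**Lemma 2.2.** *Each choice of the data in (A), (B), (C) belongs to exactly one solution. Let $\omega\geq 0$ and $\log x_0$ be bounded. Then there is $t_1>0$ such that on $(0,t_1]$ the solution belonging to (1.4) depends continuously on $(\omega,x_0)$, and $g-g_*$, $\dot g-\dot g_*$, $K+\omega^2$ are uniformly $O(t^{3/2})$.*

**Proof:** A solution with $f\sim ct^\sigma$ is the same as a solution of
$$\log|f|=\log|c|+\sigma\tau+\int_{-\infty}^\tau(\tau-\tau')(X^2+aX-Y^2-bY)\,d\tau'$$
with $\log|f|-\sigma\tau$ bounded and $cf>0$. For small $t$ this is a contraction.

In (B) and (C) the corresponding equations are
$$K=-\omega^2-4\int_{-\infty}^\tau X(X+a)\,d\tau',$$
$$g=g_*+\int_{-\infty}^\tau\frac{\sin\omega(\tau-\tau')}{\omega}\,(K+\omega^2+2X^2+3aX)\,g\,d\tau'.$$
Here $g_*=O(1+\tau^2)$ uniformly, and the kernel is at most $\tau-\tau'$ in modulus. So we have a uniform contraction on the set $|g-g_*|\le t$, $t\le t_1$, and the estimates follow. The constant $\dot g^2-kg^2-2bg-1$ tends to $0$, hence vanishes. □

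Where $g_*$ is small, $|\dot g_*|$ is close to $1$. So for small $t$ the zeros of $g$ correspond to those of $g_*$, and their $\tau$-coordinates differ by $O(t)$.

## 3. The linear system and its winding numbers

Let $D=\lambda\partial_\lambda$. Consider the equations
$$4D\Phi=\begin{pmatrix}z\dot g&1-zg\\ k+z(kg+2b)+\zeta(\zeta+X+2a)&-z\dot g\end{pmatrix}\Phi,\tag{3.1}$$
$$4\dot\Phi=\begin{pmatrix}-z\dot g&1+zg\\ k+4X(X+a)-z(kg+2b)+\zeta(\zeta+3X+2a)&z\dot g\end{pmatrix}\Phi.\tag{3.2}$$
They are compatible, because of (2.3) and $\dot k=2t^2(X+a)\dot g$. Their coefficients are analytic wherever $f\ne\infty$, in particular at the zeros of $f$. We write $\phi$ and $\chi$ for the first and second entries of a solution, or for the rows of a fundamental matrix.

At $\lambda=\infty$, after $\chi$ is divided by $\zeta$, the leading matrix of (3.1) is $\zeta\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. At $\lambda=0$ it is
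$$z\begin{pmatrix}\dot g&-g\\ kg+2b&-\dot g\end{pmatrix},\tag{3.3}$$
with eigenvalues $\pm z$ by (2.3). We use the standard asymptotics at an irregular singular point of rank one [Ol, Ch. 7] in the following form.

**(F)** At each end of a real half-line there is one exponentially growing and one exponentially decaying solution. Their directions tend to the eigenvectors of the leading matrix. The asymptotics of the decaying one remains valid within an angle less than $3\pi/2$ of the half-line. A row of a real fundamental matrix has a limit direction, locally uniformly in the coefficients, if the corresponding entry of the growing eigenvector is not $0$.

For the first row this condition always holds at $\infty$. It holds at $0$ if $g\ne0$.

On each of the half-lines $\pm\lambda>0$, choose a real joint solution $\Phi$ of (3.1), (3.2) with constant positive determinant. Let $\Theta=\frac1\pi\arg(\phi_1+i\phi_2)$ be a continuous argument of its first row. Then
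$$D\Theta=\frac{(1-f/\lambda)\det\Phi}{4\pi|\phi|^2},\qquad \dot\Theta=\frac{(1+f/\lambda)\det\Phi}{4\pi|\phi|^2}.\tag{3.4}$$
Modulo $1$, $\Theta(\lambda)$ represents the line of solutions whose first entry vanishes at $\lambda$. Its limit at an end represents the line of solutions which decay there.

**Definition 3.1.** Put $N_\pm=\Theta(\pm\infty)-\Theta(\pm0)$. On an interval of sign $\epsilon$, put $M=N_\epsilon$ and $L=N_{-\epsilon}$.

**Lemma 3.2.** *(a) $N_\pm$ is constant on each interval, and up to $\approx$ it does not depend on $\Phi$. We have $L>0$. The number $N_\pm$ is an integer if and only if some solution decays at both ends of the half-line.*

*(b) The symmetry $f\mapsto-f$ exchanges $N_+$ and $N_-$. The symmetry $f\mapsto1/f$ maps $(M,L,s)$ to $(-M,L,-s)$. The trace $s$ is constant along the whole solution.*

**Proof:** (a) Since $|\phi|$ grows exponentially, $\dot\Theta\to0$ at both ends, locally uniformly in $t$. A change of basis composes $\Theta$ with an increasing homeomorphism of $\mathbb R$ which commutes with integer shifts. This preserves differences up to $\approx$. On the half-line not containing $f$ we have $D\Theta>0$.

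(b) For the first claim replace $\lambda$ by $-\lambda$. For the second, $\varphi=\lambda^{1/4}\phi$ satisfies
$$16D^2\varphi-2\,\frac{\lambda+f}{\lambda-f}\,(4D\varphi-p\varphi)=\big(U(\lambda)-U(f)+p^2\big)\varphi .$$
This equation is invariant under $(\lambda,f,p,a,b)\mapsto(1/\lambda,1/f,-p,b,a)$. Under it $\phi$ is multiplied by $\lambda^{1/2}$, so $s$ changes sign.

By (3.4), $L$ is the total variation of $\Theta$ on its half-line. The number $M$ is the variation on $|\lambda|>|f|$ minus the variation on $|\lambda|<|f|$. Inversion exchanges these two parts. Finally, (3.2) makes $s$ constant wherever $f\ne\infty$, and the symmetry deals with the poles. □

At a zero $t_0$ with $\dot g=\epsilon$, equation (3.1) reduces to
$$16D^2\phi=\big(U_{a,b-2\epsilon}(\lambda)+K\big)\phi .\tag{3.5}$$
There $D\Theta>0$ on both half-lines, so $\Lambda_\pm:=N_\pm(t_0)$ are positive.

**Lemma 3.3.** *Continue $\Phi$ through a zero $t_0$ with $\dot g=\epsilon$. Just before $t_0$ we have $N_\pm=\Lambda_\pm$. Just after $t_0$ we have $N_\epsilon=\Lambda_\epsilon-1$ and $N_{-\epsilon}=\Lambda_{-\epsilon}$.*

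**Proof:** By (F), $\Theta(\pm\infty)$ is continuous at $t_0$. As $\lambda\to0$, the growing solution belongs to the eigenvalue $-|z|$ of (3.3). On the half-line of sign $-\epsilon$ its eigenvector at $t_0$ is $(1,\epsilon b)$. So $N_{-\epsilon}$ is continuous at $t_0$.

On the half-line of sign $\epsilon$ the eigenvector is $(0,1)$. Let $\Theta'$ be the argument of the second row, divided by $\pi$. Since $\det\Phi>0$, it can be chosen with $0<\Theta'-\Theta<1$. By (F), its limit at $\lambda=0$ is continuous in $t$.

For each fixed $t$ near $t_0$, the growing solution satisfies $4D\phi\sim-|z|\phi$. Hence
$$(1-zg)\chi\sim-(|z|+z\dot g)\phi,\qquad\text{with } z\dot g>0 .$$
For $t\le t_0$ we have $zg\le0$. The two rows then have opposite limit directions, and $\Theta'-\Theta\to1$. For $t>t_0$ we have $zg\to+\infty$, and $\Theta'-\Theta\to0$. Thus $\Theta(\epsilon0)$ is continuous from the left and jumps by $+1$. □

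**Proof of Theorem 1.1 (a):** If an interval ends at a zero, Lemma 3.3 gives $M>0$ and (1.2). If it ends at a pole, the same lemma for $1/f$ gives $M<0$ and (1.2). It remains to show that $M=0$ on an unbounded interval.

We may assume $f=e^w>0$ there. Write (2.1) as $\ddot w=G(t,w)$. For $t\ge T$ with $T$ large,
$$G_w=2X^2+aX+2Y^2+bY\ \ge\ 2t^2\cosh2w-\tfrac14(a^2+b^2)\ \ge\ \cosh2w .$$
Increase $\dot w(T)$ slightly and keep $w(T)$ fixed. The difference $d$ between the new solution and the old one is positive and satisfies $\ddot d\ge\sinh d$. So it blows up in finite time. The interval of the new solution therefore ends at a pole and has $M<0$.

In the same way, decreasing $\dot w(T)$ gives $M>0$. By (F), with $\Phi=\mathbf 1_2$ at $(\lambda,t)=(1,T)$, $M$ is continuous in $\dot w(T)$. Hence $M=0$. □

## 4. Interlacing of two spectra

For $c\in\mathbb R$ and $t>0$, consider the operators
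$$H_\pm=-16\,\partial_y^2+U_{a,c}(\pm e^y)$$
on $L^2(\mathbb R)$. They have simple eigenvalues $E_1^\pm<E_2^\pm<\cdots$, and we put $E_0^\pm=-\infty$. Take $c=b-2\epsilon$. Sturm's oscillation theorem applied to (3.5) gives
$$\Lambda_\pm=n\iff -K=E_n^\pm,\qquad n<\Lambda_\pm<n+1\iff E_n^\pm<-K<E_{n+1}^\pm .\tag{4.1}$$

**Lemma 4.1.** *Let $\delta=(a+c)/4$. For all $t>0$ and $n,n'\ge1$,*
$$\operatorname{sgn}(E_n^+-E_{n'}^-)=\operatorname{sgn}(n-n'+\delta).$$

**Proof:** Suppose that real eigenfunctions $\phi_\pm$ of $H_\pm$ have the same eigenvalue. With $\lambda=e^y$ and nonzero real constants,
$$\phi_\pm\sim C_\pm\lambda^{-\frac12\mp\frac a4}e^{-\zeta/4}\quad(y\to+\infty),\qquad \phi_\pm\sim C'_\pm\lambda^{\frac12\pm\frac c4}e^{-z/4}\quad(y\to-\infty).$$
By (F), these formulae also hold for $\operatorname{Im}y=-\pi$. The functions $\phi_+(y)$ and $\phi_-(y-i\pi)$ solve the same equation. Evaluating their Wronskian at both ends gives
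$$\tfrac{it}2\,C_+C_-\,e^{-i\pi a/4}=\tfrac{it}2\,C'_+C'_-\,e^{i\pi c/4}.$$
Hence $\delta\in\mathbb Z$. For $\delta\notin\mathbb Z$, the sign of $E_n^+-E_{n'}^-$ is therefore independent of $t$.

To compute it, put $y=v/\sqrt t$. Then
$$t^{-1}(H_\pm-2t^2)=-16\,\partial_v^2+4t\sinh^2\tfrac v{\sqrt t}\pm2\big(ae^{v/\sqrt t}+ce^{-v/\sqrt t}\big).$$
As $t\to\infty$, the potential converges locally uniformly to $4v^2\pm8\delta$ and stays above $v^2-\text{const}$. The min-max principle gives
$$E_n^\pm=2t^2+8(2n-1\pm\delta)\,t+o(t).\tag{4.2}$$
This proves the lemma for $\delta\notin\mathbb Z$. The difference $E_n^+-E_{n'}^-$ is continuous and strictly increasing in $a$, so the case $\delta\in\mathbb Z$ follows. □

**Proof of Theorem 1.1 (b):** Fix an index $j_0$ and put $\epsilon=\epsilon_{j_0}$. Replacing $f$ by $1/f$ does not change $\nu$, so we may assume that the $j_0$-th singular point is a zero. Let $\Lambda_\pm$ be its winding numbers.

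Apply (1.2) repeatedly. In passing an interval of sign $\pm$, the number $\Lambda_\pm$ is replaced by $|\Lambda_\pm-1|$, and $\Lambda_\mp$ is kept. The interval is returning, final or crossing according as $\Lambda_\pm$ is greater than, equal to or less than $1$. A value in $(0,1)$ stays in $(0,1)$. So for $j\ge j_0$ the kind of $I_j$ is decided by the sign of
$$\Lambda_{\epsilon_j}-1-\lfloor(j-j_0)/2\rfloor .$$

Here $\delta=\nu-\epsilon/2$. By Lemma 4.1, the assignment $E_n^+\mapsto n$, $E_n^-\mapsto n-\delta$ extends to an increasing homeomorphism of $\mathbb R$. Let $y_+$ be the image of $-K$, and let $y_-=y_++\delta$. By (4.1), $\Lambda_\pm-n$ and $y_\pm-n$ have the same sign for all $n\ge1$.

Put $\xi=j_0+\epsilon\nu+2(y_\epsilon-1)$. Since $2(y_{-\epsilon}-y_\epsilon)=2\epsilon\nu-1$, we get
$$\xi-j-\epsilon_j\nu=2\big(y_{\epsilon_j}-1-\lfloor(j-j_0)/2\rfloor\big).$$
This proves (1.3) for $j\ge j_0$.

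If there is a first singular point, take it as $j_0$. Otherwise Lemma 2.1 allows us to choose $j_0$ so that all $I_j$ with $j\le j_0+1$ are returning. The expression (1.3) is then positive for $j_0$ and $j_0+1$, hence for all smaller $j$. □

## 5. The winding numbers near $0$

In all four cases (A)–(D), the quantities $t^2g$, $t^2\dot g$ and $k-K_\circ$ are $O(t^\varepsilon)$. At fixed $\zeta$, the derivative of $\Phi$ with respect to $\tau$ is $\dot\Phi-D\Phi$. By (3.1) and (3.2), its coefficient matrix is $O(t^\varepsilon)$, locally uniformly on the universal covering of $\{\zeta\in\mathbb C^*\}$.

Hence $\Phi(\zeta/t,t)$ converges as $t\to0$ to a fundamental matrix $\Phi_\infty(\zeta)$, which can be prescribed arbitrarily among those of the limit system. Its first row solves
$$16D^2\phi=(\zeta^2+2a\zeta+K_\circ)\phi .\tag{5.1}$$
The exponents at $0$ are $\pm\frac14\sqrt{K_\circ}$. This gives $s=2\cos(\frac\pi2\sqrt{K_\circ})$, as claimed in Theorem 1.2.

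We write $F(A,B,\zeta)=e^{-\zeta/4}\,{}_1F_1(A;B;\zeta/2)$. By [DLMF, §13.7], as $\zeta\to+\infty$,
$$F(A,B,\zeta)=\big(\Gamma(B)R(A)+o(1)\big)\,e^{\zeta/4}(\zeta/2)^{A-B}.\tag{5.2}$$
In the cases (A), (B), (C) it suffices to compute $N_+$, by Lemma 3.2 (b).

### 5.1. Type (A)

Let $f\sim ct^\sigma$ and $c_t=ft^{-p}$, so that $c_t\to c$. For $\lambda>0$ put
$$\Phi=\begin{pmatrix}1&0\\p-1&1\end{pmatrix}\begin{pmatrix}\zeta^{(p-1)/4}&0\\0&\zeta^{(1-p)/4}\end{pmatrix}\Xi .$$
The first rows of $\Phi$ and $\Xi$ have the same argument, and (3.1) becomes
$$4D\Xi=\begin{pmatrix}0&\zeta^{\frac{1-p}2}-c_tz^{\frac{1+p}2}\\ \zeta^{\frac{1+p}2}(\zeta+X+2a)-c_t^{-1}z^{\frac{1-p}2}(z+Y+2b)&0\end{pmatrix}\Xi .\tag{5.3}$$
At $\lambda=1$, equation (3.2) becomes
$$4\dot\Xi=\begin{pmatrix}-\dot p\log t&t^{\frac{1-p}2}+c_tt^{\frac{1+p}2}\\ t^{\frac{1+p}2}(t+3X+2a)+c_t^{-1}t^{\frac{1-p}2}(t+3Y+2b)&\dot p\log t\end{pmatrix}\Xi .$$
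All entries of this matrix are $O(t^\varepsilon)$. So there is a joint solution with $\Xi(1,t)\to\mathbf 1_2$. For this solution $N_+$ is constant, and therefore equal to its limit as $t\to0$.

On $t\le\zeta\le\zeta_1$, for any fixed $\zeta_1$, the matrix in (5.3) differs by $o(1)$ in $L^1(d\zeta/\zeta)$ from
$$\begin{pmatrix}0&\zeta^{(1-\sigma)/2}\\ \zeta^{(1+\sigma)/2}(\zeta+2a)&0\end{pmatrix},$$
which is integrable at $0$. The solution of this model with value $\mathbf 1_2$ at $0$ has first row
$$\Big(F\big(\tfrac{a+1+\sigma}4,\tfrac{1+\sigma}2,\zeta\big),\ \ \tfrac{\zeta^{(1-\sigma)/2}}{2(1-\sigma)}F\big(\tfrac{a+3-\sigma}4,\tfrac{3-\sigma}2,\zeta\big)\Big).$$
By (F) and (5.2),
$$\Theta(\infty)-\Theta(1)\to\ell(a,\sigma,r_\sigma),\qquad r_\sigma=2^{-(3+\sigma)/2}\,\Gamma(\tfrac{1-\sigma}2)/\Gamma(\tfrac{1+\sigma}2).$$
The branch is the stated one, since the limit is continuous in $a$ and both entries are positive for $a\ge0$.

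On $\lambda\le1$ we obtain the same model in the variable $z$, with $(a,\sigma)$ replaced by $(b,-\sigma)$ and the second entry of the row multiplied by $c$. Therefore
$$N_+=\ell(a,\sigma,r_\sigma)-\operatorname{sgn}(c)\,\ell(b,-\sigma,|c|r_{-\sigma}).$$
Divide the second column of $\Phi$ by $r_\sigma$. Since $|c|r_{-\sigma}/r_\sigma=|\rho|$, this gives (A). □

### 5.2. Type (B)

Choose $\Phi$ so that the first row of $\Phi_\infty$ consists of the real and imaginary parts of
$$W_a(\zeta)=\zeta^{i\omega/4}F\big(\tfrac{2+a+i\omega}4,1+\tfrac{i\omega}2,\zeta\big).$$
Normalize $\arg W_a$ to be $\frac\omega4\log\zeta+o(1)$ at $0$. By (5.2), its limit at $\infty$ is
$$\vartheta(a)=\vartheta_0-\arg\Gamma\big(\tfrac{2+a+i\omega}4\big),\qquad \vartheta_0=\tfrac\omega4\log2+\arg\Gamma\big(1+\tfrac{i\omega}2\big).$$
The branch is fixed by continuity in $(a,\omega)$, starting from $a>0$, $\omega=0$. Thus $\pi\Theta(\infty)=\vartheta(a)$.

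Put $t_0=2x_0$ and $t_n^*=t_0e^{-2\pi n/\omega}$, and let $t_n$ be the zero of $g$ near $t_n^*$. At $t_n$ we have (3.5) with potential $U_{a,b'}+K$. On $1\le\lambda\le\zeta_1/t_n$ this potential differs by $o(1)$ in $L^1(d\lambda/\lambda)$ from the one in (5.1), whose solutions are bounded near $0$. Hence, at $\lambda=1$, the function $\phi=\phi_1+i\phi_2$ satisfies
$$\phi=t_n^{i\omega/4}(1+o(1)),\qquad 4D\phi=i\omega\,t_n^{i\omega/4}(1+o(1)).$$
The same comparison on $\lambda\le1$ shows that $\phi$ is approximated there by $t_n^{i\omega/2}\,\overline{W_{b'}(z)}$, including its continuous argument. By (F), at time $t_n$,
$$\pi\Theta(+0)=\tfrac\omega2\log t_n^*-\vartheta(b')+o(1).\tag{5.4}$$
By Lemma 3.3, the left side decreases by exactly $\pi$ when $n$ increases by $1$. So does the main term on the right. The error term is therefore independent of $n$, and it vanishes. This proves (B). □

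### 5.3. Type (C)

Fix $x_0$ and $\epsilon$ with $\epsilon b\ge0$, and let $\omega\to0$ in the family of Lemma 2.2. The function $g_*$ has no zero for $-\pi/\omega<v<0$. Fix a sufficiently small $t_1<t_0$. For small $\omega$, Lemma 3.3 and (5.4) then give, at time $t_1$,
$$\pi\Theta(\infty)=\vartheta(a),\qquad \pi\Theta(+0)=\tfrac\omega2\log t_0-\vartheta(b').$$

Change the basis by multiplying $\phi_1+i\phi_2$ by $e^{-i\vartheta_0}$, and then the imaginary part by $4/\omega$. The new $\Phi_\infty$ converges to a fundamental matrix as $\omega\to0$. Hence so does the new $\Phi(\cdot,t_1)$.

The new values of $\pi\Theta(\infty)$ and $-\pi\Theta(+0)$ are the arguments of $\operatorname{Re}G+\frac{4i}\omega\operatorname{Im}G$, respectively for
$$G=R\big(\tfrac{2+a+i\omega}4\big)\qquad\text{and}\qquad G=e^{i(2\vartheta_0-\frac\omega2\log t_0)}\,R\big(\tfrac{2+b'+i\omega}4\big).$$
We have $2\vartheta_0-\frac\omega2\log t_0=-\frac\omega4h+O(\omega^3)$, and the zeros of $R$ are simple. So these arguments tend to $\pi m(a,0)$ and $\pi m(b',h)$. By (F), $N_+=m(a,0)+m(b',h)$ at $\omega=0$. □

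### 5.4. Type (D)

By symmetry let $b>0$. Then $g\to-1/b$, $M=N_-$ and $L=N_+$.

**1st step: the limit equation.** Let $\Theta_\infty$ be the argument function of $\Phi_\infty$, and $\ell_\pm$ its total variation on $\pm\zeta>0$. The solution of (5.1) which decays at $\pm0$ is
$$|\zeta|^{b/4}F\big(A,1+\tfrac b2,|\zeta|\big),\qquad A=\tfrac{2\pm a+b}4 .\tag{5.5}$$
It has $\max(0,\lceil-A\rceil)$ zeros [DLMF, §13.9(i)]. It decays at infinity exactly if $A\in\mathbb Z_{\le0}$. Hence $\ell_\pm\approx d_\pm$. By (F), $\Theta(\pm\infty)=\Theta_\infty(\pm\infty)$.

**2nd step: $L=\ell_+$ and $M=\ell_--\theta_1$ with $\theta_1>0$.** By (3.4), $\Theta$ is constant along the curves given by
$$\dot z/z=\frac2{1-zg},\qquad \dot\zeta/\zeta=-\frac{2zg}{1-zg}.$$
Start at a small $t$ and at a point with $zg<1$, and let $t$ decrease. Since $\dot g/g\to0$, the curve stays in $zg<1$, and $z\to0$ exponentially in $\tau$. So $\zeta$ has a nonzero limit.

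Thus every value of $\Theta(\cdot,t)$ on $zg<1$ is a value of $\Theta_\infty$. Conversely, every value of $\Theta_\infty$ is a limit of such values. The region $zg<1$ consists of the half-lines $\lambda>0$ and $\lambda<f$. It follows that $\Theta(+0)=\Theta_\infty(+0)$, and that $\Theta(f(t),t)$ tends to $\Theta_\infty(-0)$ from above. This proves the claim, with
$$\theta_1=\lim_{t\to0}\big(\Theta(-0)-\Theta(f(t),t)\big)>0 .$$

**3rd step: $\theta_1<1$.** At fixed $z$, the limit of (3.1) has the solutions $\phi=|z|^{\pm b/4}e^{\pm z/4}$, which have no zeros. By (F), for small $t$ the solution decaying at $-0$ has no zero on $[f,0)$. Hence $\theta_1\le1$.

If $\theta_1=1$, this solution corresponds to (5.5) for $\zeta<0$. Up to a constant factor, the latter is the analytic continuation of (5.5) for $\zeta>0$. By the 2nd step, that one corresponds to the solution decaying at $+0$. So one solution of (3.1) would decay at $0$ along two adjacent half-lines, contrary to (F).

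This proves the formulae in (D).

**4th step: all values occur.** The point $(X,Y,p)=(0,-b,1)$ is an equilibrium of (2.1) with eigenvalues $2,b,-b$. Its local unstable manifold is a graph over a disc in the $(X,Y)$-plane. It meets $X=0$ in the line $p=1+b+Y$. With $t=\sqrt{XY}$, the half $X<0$ gives a connected nonempty family of solutions of type (D).

If $d_-\in\mathbb Z$, nothing more is needed. Let $n<d_-<n+1$. Take points of this half which tend to $(0,Y_*,1+b+Y_*)$, with $Y_*\ne-b$. Then
$$t\to0,\qquad g\to1/Y_*,\qquad \dot g\to1+b/Y_*,\qquad k\to b^2 .$$
The limit of (3.1) at fixed $z<0$ has the solution $\phi=|z|^{-b/4}e^{-z/4}$, $\chi=b\phi$. Its decaying solution has first entry
$$|z|^{-b/4}e^{-z/4}\int_{|z|}^\infty\Big(1-\frac y{|Y_*|}\Big)\,y^{b/2-1}e^{-y/2}\,dy .$$
The integral is negative for $|z|\ge|Y_*|$. As $|z|$ decreases from $|Y_*|$ to $0$, it increases to $2^{b/2}\Gamma(\frac b2)(1-b/|Y_*|)$. So there is one zero if $|Y_*|>b$, and none if $|Y_*|<b$. In both cases $q=\chi/\phi\to b$ as $z\to0$.

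Where $z$ and $\zeta$ are both small, (3.1) gives $4Dq=b^2-q^2$ up to an error which is small for bounded $q$. So $q$ remains close to $b$ throughout this region, and $\phi$ has no zero there. At fixed $\zeta$, the suitably normalized solution therefore tends to (5.5). This has $n$ zeros and grows at infinity.

Altogether, the solution decaying at $-0$ has $n+1$ or $n$ zeros. None lies in $[f,0)$, and the solution grows at $-\infty$. By (3.4), $M\in(n,n+1)$ in the first case and $M\in(n-1,n)$ in the second. The value $M=n$ occurs by connectedness.

This completes the proof of Theorem 1.2. □

**Proof of Corollary 1.3:** Part (a) is read off from Theorem 1.2.

For (b), iterate (1.2). The sequence stops exactly if $M$ or $L$ is an integer. Otherwise eventually $|M|<1$ and $L<1$, and then $u=\operatorname{sgn}(fM)$.

For (c), fix $a,b$. The functions $\ell$ and $m$ in Theorem 1.2 are then bounded, because $R$ has finitely many zeros on any bounded set. So (A), (C), (D) give finitely many sequences.

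In (B), the sequence depends only on the position of $\xi$ modulo $2$ relative to the two points $\nu$ and $1-\nu$, where we take $\epsilon_0=1$. These points coincide exactly if $\nu\in\frac12+\mathbb Z$. As $x_0$ varies, $N_+^*$ runs through $\mathbb R$ while $N_+^*-N_-^*$ is constant. So all four positions, respectively both positions, occur. Two distinct points give final intervals of opposite signs, and the two arcs between them give opposite values of $u$.

For (d), the expression (1.3) changes by $2\epsilon_j\nu-1$ from $j$ to $j+1$. It never increases if $|\nu|\le\frac12$. If $|\nu|>\frac12$, it passes from a negative to a positive value for all $\xi$ in some open interval, and these $\xi$ occur in (B). The remaining assertions follow directly from (1.3). □

## 6. The motion of the singular points for $\alpha=\beta=0$

In this case our $s$ is the parameter $s$ of [GH], as comparison of Theorem 1.2 with [GH, Theorem 12.4] shows. We use three facts from [GH, Theorems 10.3, 18.2 and 18.3].

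- The monodromy data $(s,B)$ depend continuously on the initial data.
- The solution is positive near $\infty$ exactly if $B=\mathbf 1_2$. For $s>2$ its last zero then has index $0$. For $|s|\le2$ and $B\ne\pm\mathbf 1_2$, the first singular point has index $1$.
- Along a ray with fixed $b_-$ and $s>2$ or $s<-2$, each $x_k$ is continuous and keeps its type.

At a zero, $s$ is the trace of the monodromy of (3.5) along $\lambda=e^{i\vartheta}$, that is, of
$$16\,\phi_{\vartheta\vartheta}=-\big(K+U_{0,\pm2}(e^{i\vartheta})\big)\phi .\tag{6.1}$$

**Proof of Theorem 1.4:** (a) By symmetry, assume that $x_k$ is a zero. Along the ray, the number $n$ of returning intervals after $x_k$ is constant. Thus $\min\Lambda_\pm\le n+1$, and (4.1) gives $-K\le\max E^\pm_{n+1}$.

Suppose that $x_k$ stays bounded along a sequence. The min-max principle, with test functions supported in $|y|\le1$, bounds $E^\pm_{n+1}$ above. So in (6.1) the potential $U$ is bounded and $K$ is bounded below. Variation of constants shows that $s$ is bounded. This proves (a).

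(b) Suppose that $x_k$ stays above a positive constant along a sequence. After passing to a subsequence, there is a fixed compact $x$-interval $J$ which contains no singular point.

On $J$, $w=\log|f|$ solves $\ddot w=2t^2\sinh2w$. If $|w|$ is large at some point, then $w$ blows up within a $\tau$-distance $O(e^{-|w|})$, in a direction in which $|w|$ does not decrease. Therefore $w$, and hence $\dot w$, is uniformly bounded on the middle half of $J$. The initial data at its centre have a convergent subsequence. This contradicts $\|B\|\to\infty$.

(c) For $B=\mathbf 1_2$, the last zero has type $[0+]$ and $\Lambda_+=1$. So $\Lambda_+=2$ at $t=2x_{-2}$. By (a), $t\to\infty$ as $s\to\infty$. By (4.1) and (4.2),
$$-K=E_2^+=2t^2+20t+o(t).$$
For large $s$, every solution of (6.1) therefore satisfies
$$|\phi|_{\vartheta\vartheta}\ge\tfrac14t^2\sin^2\vartheta\,|\phi|$$
in the sense of distributions.

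Take a Floquet solution with multiplier $\mu>1$, where $\mu+1/\mu=s$. Its modulus is convex and tends to $0$ at $-\infty$, so it is increasing. Comparison on $[\frac\pi4,\frac{3\pi}4]$ gives
$$s>\mu\ge\cosh\big(\pi t/\sqrt{32}\big).$$
Thus $x_{-2}$ is unbounded and $O(\log s)$, so it is not convex.

Finally, let $s=2\cosh\frac{\pi\omega}2\to2$. In (B), take $\epsilon=1$ and choose $x_0$ with $N_+^*=0$. This solution is eventually positive, so it has $B=\mathbf 1_2$. The duplication formula gives
$$\pi N_+^*=\arg\Gamma\big(1+\tfrac{i\omega}2\big)-\tfrac\omega2\log\tfrac{x_0}2 ,$$
so $x_0\to2e^{-\gamma_E}$. By Lemmas 2.2 and 3.3, $x_{-2}\sim x_0e^{-3\pi/\omega}=o(s-2)$. A positive concave function on $(2,\infty)$ cannot behave in this way. □
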